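\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Po}{Po}

\title{A simple way to build high minimum degree on a budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
The edges of \(K_n\) are offered in random order to a player, Builder, who must purchase or discard each one on the spot. Katsamaktsis and Letzter proved that, for \(k\ge2\), a budget of \((k/2+2^{-k}+o(1))n\) edges allows her, with high probability, to reach minimum degree \(k\) as soon as the offered edges do.

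We give a short proof of their theorem, which also improves \(2^{-k}\) to \(1/(2\cdot k!)\). Separately, we show that the strategy we use is asymptotically optimal, and we recover their two results for \(k=1\).
\end{abstract}

\section{Introduction}

Order the \(N=\binom n2\) edges of \(K_n\) uniformly at random as \(e_1,\dots,e_N\), and write \(\G_{n,i}\) for the graph formed by the first \(i\) of them. This sequence of graphs is the \emph{random graph process}, and the first step at which it has a given increasing property is the \emph{hitting time} of that property. Erd\H{o}s and R\'enyi~\cite{er} showed that the hitting time \(\tau_k\) for minimum degree \(k\) is, with high probability,\footnote{That is, with probability tending to \(1\) as \(n\to\infty\).} about \(\frac12 n\log n\). Bollob\'as~\cite{bollobas} and Ajtai, Koml\'os and Szemer\'edi~\cite{aks} proved that with high probability a Hamilton cycle appears exactly at time \(\tau_2\).

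Both properties are witnessed by only \(O(n)\) of the edges present. Can such a witness be selected online? Frieze, Krivelevich and Michaeli~\cite{budget} formalised this as a game in which Builder is shown \(e_1,e_2,\dots\) in turn, and has to purchase or discard each edge before seeing the next. A \emph{\((t,b)\)-strategy} is a rule, possibly randomised, which purchases at most \(b\) of the first \(t\) edges. They showed that a linear budget suffices for Hamiltonicity at the hitting time. If Builder may wait slightly longer, an asymptotically optimal budget suffices, as shown by Anastos~\cite{anastos} for Hamiltonicity and by Lichev~\cite{lichev} for \(k\)-connectivity.

We say that Builder \emph{succeeds} if her graph has minimum degree at least \(k\) at time \(\tau_k\). She always succeeds by purchasing the first \(k\) edges at every vertex. These form the \emph{\(k\)-th nearest neighbour graph} \(O_k\), which by a result of Cooper and Frieze~\cite{cf} typically has \((o_k+o(1))n\) edges, for an explicit constant \(o_k\). It was conjectured in~\cite{budget} that \(o_k\) cannot be improved. Katsamaktsis and Letzter~\cite[Theorem~1.1]{kl} refuted this, by proving that for \(k\ge 2\) and any constant \(\delta>0\) a budget of \((k/2+2^{-k}+\delta)n\) is enough with high probability. Our main purpose is to give a simple proof of their theorem. Since \(2\cdot k!\ge 2^k\), it is contained in the following statement.

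\begin{theorem}\label{thm:main}
For every integer \(k\ge2\) and constant \(\delta>0\), there is a \(\left(\tau_k,\left(\frac k2+\frac1{2\cdot k!}+\delta\right)n\right)\)-strategy which succeeds with high probability.
\end{theorem}

We keep the central idea of~\cite{kl}: if Builder takes the first edge at every vertex, she can afford to discard other early edges, because minimum degree \(k-1\) arrives well before \(\tau_k\). Like~\cite{kl}, we also use a greedy phase that comes from~\cite{budget}. The analysis in~\cite{kl} classifies edges by the degrees of their ends on arrival, proves concentration for each class by first exposing an almost-regular graph, and treats the late edges by coupling with sampling with repetition. None of this is needed here. We postpone the greedy phase, so that the cost is governed by the single graph \(O_1\) and can be bounded by counting stars. For the late edges, we observe that any fixed block of consecutive steps is itself a uniform random graph.

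The proof of Theorem~\ref{thm:main} is complete by the end of Section~\ref{sec:main}. In Section~\ref{sec:rest} we add two complements. The first implies \cite[Theorem~1.2]{kl} on taking \(\eps=C^{-1/2}\), since \(\e^{-\sqrt C}\ge\sqrt C\e^{-C}\). (For \(C\le1\) that theorem follows by purchasing \(O_1\).)

\begin{theorem}\label{thm:one}
For \(k=1\) and every constant \(\eps\in(0,1)\), there is a \((\tau_1,(1+\eps)n/2)\)-strategy which succeeds with probability at least \(\e^{-1/\eps}-o(1)\).
\end{theorem}

The second identifies the optimal budget. Writing \(\Po(x)\) for a Poisson variable of mean \(x\), let
\[
b_k=\frac12\int_0^1\E\big[\max\{k,\,1+\Po(x)\}\big]\,dx .
\]
Thus \(b_1=\frac34\) and \(b_2=\frac54-\frac1{2\e}\). For \(k=1\), the lower bound below is \cite[Theorem~1.3]{kl}.

\begin{theorem}\label{thm:optimal}
Let \(k\ge1\) be an integer and let \(\eps\in(0,1)\) be constant. Some \((\tau_k,(b_k+\eps)n)\)-strategy succeeds with high probability, whereas every \((\tau_k,(b_k-\eps)n)\)-strategy fails with probability at least \(\eps^3/100\).
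\end{theorem}

\noindent\textbf{Notation.}
All graphs have vertex set \(V=[n]\), where \(n\) is large in terms of all constants. We write \(B_i\) for the graph of edges purchased in the first \(i\) steps. The \emph{first edge} at a vertex \(u\) is the earliest \(e_i\) containing \(u\), and \(f(u)\) denotes its other end. So \(O_1\) consists of the edges \(uf(u)\), \(u\in V\).

\section{Preliminaries}

We quote two classical results. The first locates the threshold for minimum degree \(k\).

\begin{theorem}[Erd\H{o}s and R\'enyi~\cite{er}]\label{thm:er}
Fix \(k\ge1\) and let \(t=\frac n2(\log n+(k-1)\log\log n+c_n)\). The probability that \(\G_{n,t}\) has minimum degree at least \(k\) tends to \(1\) if \(c_n\to\infty\), and to \(0\) if \(c_n\to-\infty\).
\end{theorem}

The second is the Efron--Stein inequality, in the form given by Steele.

\begin{theorem}[\cite{es,steele}]\label{thm:es}
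Let \(W\) be a bounded function of \(N\) independent, identically distributed random variables, and let \(W_j\) be its value when the \(j\)-th variable is replaced by an independent copy. Then \(\Var W\le\frac12\sum_{j=1}^N\E[(W-W_j)^2]\).
\end{theorem}

A graph that contains \(O_1\) and has minimum degree at least \(k\) has at least
\[
W=\frac12\sum_{v\in V}\max\{k,\,\deg_{O_1}(v)\}
\]
edges, and this is essentially what Builder will pay. The next lemma estimates it.

\begin{lemma}\label{lem:W}
For fixed \(k\ge1\), we have \(\E W\le\left(\frac k2+\frac1{2\cdot k!}+o(1)\right)n\) and \(\Var W\le4n\).
\end{lemma}

\begin{proof}
Generate the process by sorting the edges according to independent uniform labels from \([0,1]\).

If \(d=|f^{-1}(v)|\), then \(\max\{k,\deg_{O_1}(v)\}\le\max\{k,d+1\}\le k+\binom dk\). Hence \(2W-kn\) is at most the number of pairs \((S,v)\) such that \(|S|=k\), \(v\notin S\) and \(f(u)=v\) for all \(u\in S\). For a given pair, this requires that, for each \(u\in S\), the edge \(uv\) is the earliest of the \(n-k\) edges from \(u\) to \(V\setminus S\). These \(k\) sets of edges are disjoint, so
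\[
\E[2W-kn]\le\binom nk(n-k)\cdot(n-k)^{-k}=(1+o(1))\frac n{k!}.
\]

Now resample the label of one edge \(uv\). This can alter \(f\) only at \(u\) and \(v\), so \(O_1\) loses at most two edges and gains at most two, and \(W\) changes by at most \(2\). Moreover, nothing changes unless \(uv\) is the first edge at \(u\) or \(v\) before or after resampling, which has probability at most \(4/(n-1)\). Theorem~\ref{thm:es} gives \(\Var W\le\frac12\cdot N\cdot2^2\cdot\frac4{n-1}=4n\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Set \(\eps=\delta/(2k+4)\) and \(m=\lceil n\log\log\log n\rceil\). Call a vertex \emph{deficient} while its degree in Builder's graph is less than \(k\). Builder's strategy is Algorithm~\ref{alg}. We analyse it as if it ran through all \(N\) edges with no budget. We will see that with high probability it stays within the budget, so halting it when the budget is spent lowers the success probability by only \(o(1)\).

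\begin{algorithm}[h]
\caption{Builder's strategy}\label{alg}
Purchase \(e_i\) exactly when at least one of the following holds.
\begin{enumerate}[(a),nosep]
\item \(e_i\) is the first edge at one of its ends.
\item \(m<i\le2m\) and both ends of \(e_i\) are deficient.
\item \(i>2m\) and some end of \(e_i\) is deficient.
\end{enumerate}
\end{algorithm}

Let \(Z\) be the number of isolated vertices of \(\G_{n,m}\), and let \(D\) be the number of deficient vertices after step \(2m\). The first claim controls the cost, and the second provides enough late edges.

\begin{claim}\label{claim:few}
With high probability, \(Z\le\eps n\) and \(D\le\eps n\).
\end{claim}

\begin{claim}\label{claim:late}
With high probability, \(\tau_k>2m\) and every vertex lies in at least \(k-1\) of the edges \(e_{2m+1},\dots,e_{\tau_k}\).
\end{claim}

We first deduce the theorem, and then return to the claims.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
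Assume the conclusions of both claims, and that \(W\le\E W+\eps n\). The latter holds with high probability by Lemma~\ref{lem:W} and Chebyshev's inequality.

A vertex which is isolated in \(\G_{n,2m}\) lies in at least \(k\) of the edges \(e_{2m+1},\dots,e_{\tau_k}\), by the definition of \(\tau_k\). Any other vertex lies in at least \(k-1\) of them, and already has an edge in \(B_{2m}\) by rule~(a). In either case rule~(c) brings its degree to at least \(k\) by time \(\tau_k\). So Builder succeeds.

To count her edges, set aside those which satisfy (a) and arrive in steps \(m+1,\dots,2m\), and those purchased after step \(2m\). There are at most \(Z\) of the former and at most \(kD\) of the latter. Consider the remaining edges at a vertex \(v\). If they all arrived by step \(m\), they all belong to \(O_1\). Otherwise the last of them was purchased under (b), when \(v\) was deficient, so there are at most \(k\) of them. Thus at most \(\max\{k,\deg_{O_1}(v)\}\) edges remain at \(v\), and the total number of purchases is at most
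\begin{equation}\label{eq:cost}
W+Z+kD\le\E W+(k+2)\eps n=\E W+\delta n/2 .
\end{equation}
By Lemma~\ref{lem:W}, this is within the budget.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:few}]
While a vertex is isolated in the process, each step hits it with probability at least \((n-1)/N=2/n\). So \(\E Z\le n\e^{-2m/n}=o(n)\), and Markov's inequality gives the bound on \(Z\).

Let \(q\) be the probability that \(D>\eps n\), and let \(m<i\le2m\). The set of deficient vertices only shrinks, so with probability at least \(q\) it has more than \(\eps n\) elements just before step \(i\). Given any such history, \(e_i\) satisfies (b) with probability at least \(\big(\binom{\eps n}2-2m\big)/N\ge\eps^2/2\). On the other hand, at most \(kn/2\) edges satisfy (b), as each vertex lies in at most \(k\) of them. Taking expectations, \(qm\eps^2/2\le kn/2\), so \(q=o(1)\).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:late}]
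Let \(t=\left\lceil\frac n2\left(\log n+(k-\frac32)\log\log n\right)\right\rceil\). The edges \(e_{2m+1},\dots,e_{2m+t}\) form a graph distributed as \(\G_{n,t}\), which with high probability has minimum degree at least \(k-1\), by Theorem~\ref{thm:er}. Since \(m=o(n\log\log n)\), the same theorem shows that \(\tau_k>2m+t\) with high probability.
\end{proof}

\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:optimal}}\label{sec:rest}

The constant \(b_k\) enters through the following lemma, whose proof closes this section.

\begin{lemma}\label{lem:limit}
For fixed \(k\ge1\), we have \(\E W=(b_k+o(1))n\).
\end{lemma}

For Theorem~\ref{thm:one} we use the strategy of~\cite{kl} with a shorter first phase, and we analyse it by exposing the late edges before the early ones.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let \(m=\lceil n/(2\eps)\rceil\). In the first \(m\) steps Builder purchases an edge when both its ends are isolated in her graph, and afterwards when at least one is. If \(B_m\) has \(j\) isolated vertices, she purchases at most \((n-j)/2+j\) edges, which is within the budget when \(j\le\eps n\).

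Imagine that the first rule is followed indefinitely. When \(j\) vertices are isolated, no pair of them has yet been offered. So, given the past, the wait for the next purchase is dominated by a geometric variable of mean \(N/\binom j2\). Summing over those \(j\in\{n,n-2,\dots\}\) which exceed \(\eps n\), the time needed to reach \(j\le\eps n\) is dominated by a sum of independent variables with total mean \((1/\eps-1+o(1))n/2\) and total variance \(O(n)\). By Chebyshev's inequality this time is at most \(m\) with high probability, so we may ignore the budget.

Now expose \(e_{m+1},e_{m+2},\dots\), without looking at \(\G_{n,m}\), until the first step \(T\) at which these edges cover \(V\). By Theorem~\ref{thm:er}, with high probability \(T\) exists and is at most \(n\log n\). Fix such an outcome, and a vertex \(v\) first covered by \(e_T\). As \(\G_{n,m}\) consists of \(m\) uniformly chosen unexposed edges, \(v\) is isolated in it with probability at least \(\left(1-\frac n{N-T}\right)^m=\e^{-1/\eps}-o(1)\). In that case \(\tau_1=T\), and the second rule ensures that \(B_T\) has no isolated vertex.
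\end{proof}

The lower bound in Theorem~\ref{thm:optimal} follows the plan used for \(k=1\) in \cite[Section~4]{kl}: a strategy that rarely fails must purchase almost all of \(O_1\).

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Lemmas~\ref{lem:W} and~\ref{lem:limit}, with high probability \(W=(b_k+o(1))n\). For \(k=1\) the first assertion follows by purchasing \(O_1\), which has exactly \(W\) edges. For \(k\ge2\) it follows from \eqref{eq:cost} and Lemma~\ref{lem:limit}.

For the second assertion, suppose that a \((\tau_k,(b_k-\eps)n)\)-strategy fails with probability \(p<\eps^3/100\). Put \(B_i=B_{\tau_k}\) for \(i>\tau_k\), and let \(Y_i\) be the set of vertices which are isolated in \(B_i\) but not in \(\G_{n,i}\).

\begin{claim}\label{claim:Y}
Uniformly in \(i\), we have \(\E|Y_i|\le(\sqrt p+o(1))n\).
\end{claim}

Let \(R\) be the number of vertices whose first edge is not purchased, and let \(m=\lceil\frac n2\log(2/\eps)\rceil\). Each such vertex is isolated in \(\G_{n,m}\), or lies in \(Y_m\), or lies in \(Y_i\cap e_{i+1}\) for some \(i<m\). For \(i<m\), given the past, \(e_{i+1}\) contains any specified vertex with probability at most \((n-1)/(N-m)=(2+o(1))/n\). By Claim~\ref{claim:Y} and the inequality \(1+\log x\le2\sqrt x\),
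\[
\frac{\E R}n\le\e^{-2m/n}+\big(1+\log(2/\eps)\big)\sqrt p+o(1)\le\frac\eps2+\frac{2\sqrt2}{10}\,\eps+o(1)<0.8\eps .
\]
If Builder succeeds, then adding the at most \(R\) missing edges of \(O_1\) to her graph gives a graph with at least \(W\) edges, so \(R\ge W-(b_k-\eps)n\). Therefore \(\E R/n\ge(1-p)\eps-o(1)>0.9\eps\), a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:Y}]
Condition on the first \(i\) steps, including Builder's decisions. Generate the later steps by running an independent copy of the whole process and skipping the edges of \(\G_{n,i}\). Let \(\hat e\) be the edge which raises the minimum degree of the copy to \(k\), let \(H\) be the graph of the copy just before \(\hat e\), and let \(A\) be the set of vertices of degree less than \(k\) in \(H\). Then \(\emptyset\ne A\subseteq\hat e\), and each vertex of \(A\) has degree \(k-1\) in \(H\).

By symmetry \(\hat e\) is a uniformly random pair. Also by symmetry, given that \(v\in A\), the \(k-1\) neighbours of \(v\) in \(H\) are uniformly random. For \(v\in Y_i\) the vertex \(f(v)\) is already determined. So with probability at least
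\[
\binom{|Y_i|}2\Big/N-\frac{2(k-1)}{n-1}=\left(\frac{|Y_i|}n\right)^2-O(1/n)
\]
we have \(A\subseteq Y_i\) and \(vf(v)\notin H\) for all \(v\in A\). In this case \(\G_{n,i}\cup H\) is a stage of the process with minimum degree at least \(k\), whence \(B_{\tau_k}\subseteq B_i\cup H\). The vertices of \(A\) have degree \(k-1\) in \(B_i\cup H\), so Builder fails. Averaging gives \(p\ge\E[(|Y_i|/n)^2]-O(1/n)\), and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Fix \(v\) and write \(\deg_{O_1}(v)=1+X\), where \(X\) counts the vertices \(u\ne f(v)\) with \(f(u)=v\). Fix \(r\ge1\) and a set \(S\subseteq V\setminus\{v\}\) of size \(r\). With labels as in Lemma~\ref{lem:W}, for \(u\in S\cup\{v\}\) let \(\alpha_u\) be the least label of an edge \(uw\) with \(w\notin S\). These \(r+1\) minima are taken over disjoint sets of \(n-O(1)\) edges each. All vertices of \(S\) are counted by \(X\) exactly when, for every \(u\in S\),
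\begin{enumerate}[(i),nosep]
\item the minimum \(\alpha_u\) is attained at \(uv\),
\item \(\alpha_v<\alpha_u\), and
\item every edge from \(u\) to \(S\) has label greater than \(\alpha_u\).
\end{enumerate}
The event that (i) holds for all \(u\in S\) has probability \((n-r)^{-r}\), and is independent of the values of the minima and of the labels inside \(S\). The corresponding events for (ii) and (iii) have probabilities \(\frac1{r+1}+o(1)\) and \(1-o(1)\). Summing over \(S\), the \(r\)-th factorial moment of \(X\) tends to \(\frac1{r+1}=\int_0^1x^r\,dx\). By the method of moments, \(X\) converges in distribution to \(\Po(x)\) with \(x\) uniform in \([0,1]\). Since \(\E X^2\) is bounded, \(\E W/n=\frac12\E[\max\{k,1+X\}]\to b_k\).
\end{proof}

\section{Concluding remarks}

Katsamaktsis and Letzter~\cite{kl} asked for the least budget with which Builder succeeds with a prescribed probability. Theorem~\ref{thm:optimal} gives the asymptotic answer when she is required to succeed with high probability. For budgets \(cn\) with \(k/2<c<b_k\), it shows that the best success probability is bounded away from \(1\), but we have not determined its value.

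\end{document}
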